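\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\V}{{\mathcal V}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Expansions for an arbitrary coupling constant]{Eigenfunction expansions for inverse-square singularities with an arbitrary coupling constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the expression $-\partial_r^2+(\alpha-1/4)r^{-2}+V(r)$ on the positive half-axis, where $V$ is $o(r^{-2})$ in the mean at zero and is in the limit point case at infinity. Smooth parametrizations of all eigenfunction expansions were known for $V=0$ and $\alpha<1$. We show that a smooth parametrization covering all real $\alpha$ exists if and only if the origin is a limit point endpoint for $\alpha=1$, which is the case for $V=0$. Its eigenfunctions can be made analytic for $\alpha\ne1$, but it cannot be analytic across $\alpha=1$ or periodic in the extension parameter. The spectral measures depend on the parameters as smoothly as the test function depends on the energy. For $V=0$ and $0\le\alpha<1$, we find all test functions for which this dependence is analytic, and thereby prove a conjecture of Smirnov. We also show that the holomorphic family of homogeneous Bessel operators admits no continuation, which answers a question of Bruneau, Derezi\'nski, and Georgescu.
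\end{abstract}

\maketitle

\section{Introduction}

Our subject is the dependence on the real coupling constant $\alpha$ of the eigenfunction expansions for the differential expression
\begin{equation}\label{l}
l_\alpha=-\partial_r^2+\frac{\alpha-1/4}{r^2}+V(r),\quad r\in\R_+=(0,\infty).
\end{equation}
Throughout the paper, $V$ is real and locally integrable on $\R_+$, is in the limit point case (l.p.c.) at infinity, and satisfies
\begin{equation}\label{V}
\lim_{r\downarrow0}\,r\int_r^{2r}|V(\rho)|\,d\rho=0.
\end{equation}
Condition~(\ref{V}) says that $V$ does not contribute to the coefficient of $r^{-2}$. It holds if $V(r)=o(r^{-2})$, and also if
\begin{equation}\label{V1}
\int_0^1 r|V(r)|\,dr<\infty.
\end{equation}
By a realization of $l_\alpha$, we mean a self-adjoint extension of its minimal operator in $L_2(\R_+)$.

For $V=0$, there are two critical couplings. The realizations cease to be bounded below when $\alpha$ becomes negative, and the circle of realizations that exists for $\alpha<1$ is replaced by a single operator for $\alpha\ge1$. The classical expansions~\cite{Titchmarsh,GTV} are given by separate formulas in these regimes. Smirnov~\cite[Theorems~3 and~4]{S1} parametrized all expansions for $\alpha=\kappa^2$, $-1<\kappa<1$, so that the eigenfunctions are analytic and the spectral measures are continuous in the parameters. In~\cite{S2}, he extended the construction to $\alpha<1$ and proved that integrals of Schwartz functions against the spectral measures are infinitely differentiable. He also conjectured that the measures are not analytic where the number of eigenvalues changes. Both papers rest on explicit formulas for $V=0$, and both parametrizations stop short of $\alpha=1$.

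Holomorphic families of the operators themselves were constructed in~\cite{BDG,DR} for $V=0$ and in~\cite{DF} for potentials that are integrable at infinity and satisfy~(\ref{V1}) or stronger conditions at zero. Norm-resolvent continuous families for regularized inverse-square potentials on an interval, again with $\alpha<1$, appear in~\cite{HPW}. Spectral measures for a fixed $\alpha$ were studied in~\cite{KT,KST}. Here, we treat all real $\alpha$ and all potentials described above, and we determine which kinds of regularity across $\alpha=1$ are possible.

To state the results, we write $W_r(f,g)=f(r)g'(r)-f'(r)g(r)$, let $W_0$ denote the limit of $W_r$ as $r\downarrow0$, and drop the subscript if the Wronskian is constant. Suppose that for every $z\in\C$ we are given a nontrivial solution $u(z)$ of $l_\alpha f=zf$, with values $u(z|r)$. We call $u$ \emph{admissible} for $l_\alpha$ if $u(z|r)$ and $\partial_ru(z|r)$ are entire in $z$ and real for real $z$, every $u(z)$ is square-integrable near zero, and $W_0(u(z),u(z'))=0$ for all $z,z'\in\C$. The eigenfunctions in~\cite{S1,S2} are of this kind. An admissible $u$ determines a unique Radon measure $\V[u]$ on $\R$, the spectral measure, such that the map
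\begin{equation}\label{U}
(Uf)(E)=\int_0^\infty u(E|r)f(r)\,dr,
\end{equation}
initially defined for $f$ with compact support in $\R_+$, extends to a unitary operator $L_2(\R_+)\to L_2(\R,\V[u])$ and turns a realization $h[u]$ into multiplication by $E$.

A family $u_{\alpha,\vartheta}$, $\vartheta\in\R$, of solutions admissible for $l_\alpha$ is called \emph{complete} if, for each $\alpha$ under consideration, every realization of $l_\alpha$ is equal to some $h[u_{\alpha,\vartheta}]$. Given such a family and a test function $\varphi$, we set
\[
F_\varphi(\alpha,\vartheta)=\int\varphi(E)\,d\V[u_{\alpha,\vartheta}](E).
\]
Below, ``smooth'' means infinitely differentiable, $\mathscr S$ is the Schwartz space, and $C^s$ for noninteger $s$ is the local H\"older class. Our main result is the following.

\begin{theorem}\label{t_main}
Let $l_1$ be in the l.p.c. at zero, as is the case under condition~$(\ref{V1})$. Then there is a complete family $\hat u_{\alpha,\vartheta}$, defined for all $(\alpha,\vartheta)\in\R^2$, with the following properties:
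\begin{itemize}
\item[$1.$] For each $r>0$, the functions $\hat u_{\alpha,\vartheta}(z|r)$ and $\partial_r\hat u_{\alpha,\vartheta}(z|r)$ are smooth in $(\alpha,\vartheta,z)$. The resolvent $(h[\hat u_{\alpha,\vartheta}]-i)^{-1}$ is smooth on $\R^2$ in the operator norm. All of these are real-analytic for $\alpha\ne1$.
\item[$2.$] For every $\varphi\in\mathscr S$, the function $F_\varphi$ is smooth.
\item[$3.$] Let $s\ge0$, and if $s$ is a positive integer, let $V$ be bounded below on $(1,\infty)$. Then $F_\varphi\in C^s$ for every $\varphi\in C^s$ with compact support.
\end{itemize}
\end{theorem}

The exponent in statement~3 cannot be improved (Remark~\ref{r_sharp}). We do not know whether the lower bound on $V$ is needed for integer $s$.

For $\alpha<1$, this family is a reparametrization of a simpler one. Given $p=(\alpha,\theta)$, let $f_p$ be the solution of $l_\alpha f=0$ with $f_p(1)=\cos\theta$ and $f_p'(1)=\sin\theta$. Let $k_\alpha(\cdot,\rho)$ be the solution of the same equation that has value $0$ and derivative $-1$ at $\rho$. We set
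\begin{equation}\label{series}
u_p(z)=\sum_{n=0}^\infty z^n\mathcal K_\alpha^nf_p,\qquad (\mathcal K_\alpha f)(r)=\int_0^rk_\alpha(r,\rho)f(\rho)\,d\rho,
\end{equation}
for $r\le1$, and continue $u_p(z)$ to $\R_+$ as a solution of $l_\alpha f=zf$. We write $h_p=h[u_p]$ and $\V_p=\V[u_p]$. The next theorem needs no assumption on $l_1$.

\begin{theorem}\label{t_half}
The solutions $u_p$ form a complete family on the half-plane $\alpha<1$, and $h_{\alpha,\theta}=h_{\alpha,\theta'}$ if and only if $\theta-\theta'\in\pi\Z$. Statements~$1$--$3$ in Theorem~$\ref{t_main}$ hold for this family on this half-plane.
\end{theorem}

For $V=0$, the families in~\cite{S1,S2} are obtained from $u_p$ by an analytic substitution of parameters and a change of normalization (Remark~\ref{r_comp}). The continuity theorem of~\cite{S1} and the smoothness theorem of~\cite{S2} are therefore special cases of Theorem~\ref{t_half}.

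In passing from Theorem~\ref{t_half} to Theorem~\ref{t_main}, we add a hypothesis and give up both periodicity and analyticity at $\alpha=1$. All three changes are unavoidable.

\begin{theorem}\label{t_nogo}
The following statements hold:
\begin{itemize}
\item[$1.$] Let $\hat u_{\alpha,\vartheta}$ be a complete family on $\R^2$ such that the Cauchy data of $\hat u_{\alpha,\vartheta}(0)$ at $r=1$ are continuous in $(\alpha,\vartheta)$. Then $l_1$ is in the l.p.c. at zero. The operators $h[\hat u_{\alpha,\vartheta}]$ have no period in $\vartheta$ that is independent of $\alpha$, and there is no open interval containing $1$ on which these data are analytic in $\alpha$ for every $\vartheta$.
\item[$2.$] Assume~$(\ref{V1})$. Let $\hat h_{\alpha,\vartheta}$, $(\alpha,\vartheta)\in\R^2$, be $\pi$-periodic in $\vartheta$ and range over all realizations of $l_\alpha$ for each $\alpha$. Then there is an $f\in C_0^\infty(\R_+)$ for which $\langle f,(\hat h_{\alpha,\vartheta}-i)^{-1}f\rangle$ is not of class $C^1$ on $\R^2$.
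\end{itemize}
\end{theorem}

In the rest of this section, $V=0$. The obstruction to analyticity then persists for complex couplings and non-self-adjoint operators. Let $L^{\min}_\alpha$ and $L^{\max}_\alpha$ be the closed minimal and maximal operators for $l_\alpha$, $\alpha\in\C$. For $\Re\kappa>-1$, let $H_\kappa$ be the restriction of $L^{\max}_{\kappa^2}$ to the span of the domain of $L^{\min}_{\kappa^2}$ and a smooth function that equals $r^{1/2+\kappa}$ for small $r$ and vanishes for large $r$. This holomorphic family was introduced in~\cite{BDG}.

\begin{theorem}\label{t_complex}
Let $V=0$, and let $O$ be a small disk centered at a point $\kappa_0$ with $\Re\kappa_0=1$. Let $T(\kappa)$, $\kappa\in O$, be a holomorphic family of closed operators in the sense of Kato such that $L^{\min}_{\kappa^2}\subset T(\kappa)\subset L^{\max}_{\kappa^2}$ for $\Re\kappa<1$. Then $T(\kappa)=H_\kappa$ in a neighborhood of $\kappa_0$.
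\end{theorem}

For $0<\Re\kappa<1$, the operators $H_{-\kappa}$, $L^{\min}_{\kappa^2}$, and $L^{\max}_{\kappa^2}$ differ from $H_\kappa$. Hence, the family $H_\kappa$ cannot be continued across any point of the line $\Re\kappa=-1$. This settles the problem posed in~\cite{BDG} and proves Conjecture~12 in~\cite{D}. Likewise, $L^{\min}_\alpha$ and $L^{\max}_\alpha$ cannot be continued beyond the region $|\Re\sqrt\alpha|<1$, so both questions in~\cite[Open Problem~1.1]{DG} have negative answers.

Finally, we turn to analyticity of the measures $\V_p$. The number of eigenvalues of $h_p$ changes on the line $\alpha=0$ and on the two curves where $0<\alpha<1$ and $f_p$ is proportional to $r^{1/2+\sqrt\alpha}$ or to $r^{1/2-\sqrt\alpha}$. After the corresponding extensions, we call these the Friedrichs curve and the Krein curve respectively. For $0\le\alpha<1$, let $\Lambda_p\subset\R\cup\{\infty\}$ consist of
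\begin{itemize}
\item the eigenvalue of $h_p$, if there is one;
\item the point $0$, if $\alpha=0$ or $p$ lies on the Krein curve;
\item the point $\infty$, if $\alpha=0$ or $p$ lies on the Friedrichs curve.
\end{itemize}
We say that $\varphi$ is analytic at $\infty$ if $\varphi(1/E)$ extends to a function analytic at $E=0$.

\begin{theorem}\label{t_an}
Let $V=0$, let $\varphi$ be a continuous function on $\R$ with $(1+E^2)\varphi(E)$ bounded, and let $p_0=(\alpha_0,\theta_0)$ with $0\le\alpha_0<1$. The function $F_\varphi(p)=\int\varphi\,d\V_p$ is real-analytic near $p_0$ if and only if $\varphi$ is real-analytic at every point of $\Lambda_{p_0}$.
\end{theorem}

For example, the Schwartz function $\exp(-E^2-E^{-2})$ gives an $F_\varphi$ that is nonanalytic at every point of the line $\alpha=0$ and of both curves. This proves the conjecture in~\cite{S2}. The boundaries are not alike, however. For a nonzero real-analytic $\varphi\in\mathscr S$, such as a Gaussian, $F_\varphi$ is analytic across the Krein curve, but at no point of the Friedrichs curve or of the line $\alpha=0$.

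The rest of the paper proceeds as follows. Section~\ref{s_gen} collects the general theory and estimates solutions near the origin. In Sec.~\ref{s_eig}, we construct expansions on two overlapping sets of parameters and find analytic cyclic vectors for them. In Sec.~\ref{s_smooth}, we join the two sets and prove Theorems~\ref{t_main} and~\ref{t_half}. Theorems~\ref{t_nogo} and~\ref{t_complex} are proved in Sec.~\ref{s_nogo}, and Theorem~\ref{t_an} in Sec.~\ref{s_an}.

\section{Schr\"odinger operators with a singular endpoint}\label{s_gen}

We use the standard theory of Sturm--Liouville operators~\cite[Chap.~9]{Teschl}. If $l_\alpha$ is in the l.p.c. at zero, then it has exactly one realization. In the limit circle case (l.c.c.), its realizations correspond bijectively to the nontrivial real solutions $f$ of $l_\alpha f=0$, taken up to a factor, through the boundary condition $W_0(f,\cdot)=0$. The next result is due to Kostenko, Sakhnovich, and Teschl~\cite{KST}. In this form, it is contained in~\cite[Lemma~13, Proposition~14, and Corollary~15]{S1}.

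\begin{proposition}\label{p_exp}
Let $u$ be admissible for $l_\alpha$. Then the measure $\V=\V[u]$ exists, $h[u]$ is the realization with the boundary condition $W_0(u(0),\cdot)=0$, and the following statements hold:
\begin{itemize}
\item[$1.$] If $\phi\in L_2(\R,\V)$ has compact support, then $(U^{-1}\phi)(r)=\int u(E|r)\phi(E)\,d\V(E)$. In particular, $\V(\{E\})=0$ unless $u(E)\in L_2(\R_+)$.
\item[$2.$] Let $\tilde u(z)$ be a real entire solution with $W(u(z),\tilde u(z))=1$. For $\Im z>0$, let $v(z)$ be a nontrivial solution square-integrable at infinity, and set $M(z)=W(v(z),\tilde u(z))/W(v(z),u(z))$. Then $\pi^{-1}\Im M(E+i\eta)\,dE$ converges vaguely to $\V$ as $\eta\downarrow0$.
\end{itemize}
\end{proposition}

The measure is unique because $\langle f,\varphi(h[u])f\rangle=\int\varphi|Uf|^2d\V$ and each $E$ admits an $f\in C_0^\infty(\R_+)$ with $(Uf)(E)\neq0$.

We measure the size of a function near zero by
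\[
N_r(f)=r^{-1/2}\bigl(|f(r)|+r|f'(r)|\bigr),
\]
so that $|W_r(f,g)|\le N_r(f)N_r(g)$. The substitution $r=e^{-t}$, $f(r)=r^{1/2}y(t)$ transforms $l_\alpha f=zf$ into
\begin{equation}\label{y}
y''=(\alpha+\omega(t))y,\qquad \omega(t)=r^2(V(r)-z),
\end{equation}
and $N_r(f)$ is comparable to $|y(t)|+|y'(t)|$. By~(\ref{V}), $\int_t^{t+1}|\omega|\to0$ as $t\to\infty$. Under condition~(\ref{V1}), $\omega$ is integrable on $(0,\infty)$. The next two lemmas are versions with a parameter of classical asymptotic estimates for~(\ref{y}).

\begin{lemma}\label{l_growth}
Let $\alpha_0\in\R$ and $\gamma>|\Re\sqrt{\alpha_0}|$. For all $\alpha$ in a complex neighborhood of $\alpha_0$, every solution of $l_\alpha f=zf$ satisfies
\begin{equation}\label{growth}
N_r(f)\le C_z\max(r/\rho,\rho/r)^\gamma N_\rho(f),\quad 0<r,\rho\le1.
\end{equation}
In particular, $l_\alpha$ is in the l.c.c. at zero for $\alpha<1$. Under condition~$(\ref{V1})$, inequality~$(\ref{growth})$ holds with $\gamma=\sqrt\alpha$ uniformly for $1/2\le\alpha\le1$.
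\end{lemma}
\begin{proof}
Choose $\gamma'$ strictly between $|\Re\sqrt{\alpha_0}|$ and $\gamma$. The propagator of $y''=\alpha_0y$ from $\tau$ to $t$ has norm at most $ce^{\gamma'|t-\tau|}$. By Gronwall's inequality, the propagator of~(\ref{y}) has norm at most
\[
c\exp\Bigl((\gamma'+c|\alpha-\alpha_0|)|t-\tau|+c\Bigl|\int_\tau^t|\omega|\Bigr|\Bigr).
\]
For every $\varepsilon>0$ and $t,\tau\ge0$, the integral is at most $\varepsilon|t-\tau|+C_{\varepsilon,z}$ in absolute value, and~(\ref{growth}) follows. For the last statement, we take $\alpha_0=\alpha$ and $\gamma'=\sqrt\alpha$. This is allowed with a constant $c$ independent of $\alpha\in[1/2,1]$, and the integral is now bounded.
\end{proof}

\begin{lemma}\label{l_princ}
There is a real-analytic function $\theta_F\colon(0,\infty)\to\R$ with the following property. If $\alpha_0>0$ and $\beta<\sqrt{\alpha_0}$, then
\begin{equation}\label{princ}
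N_r(f_{\alpha,\theta_F(\alpha)})\le Cr^\beta,\quad 0<r\le1,
\end{equation}
for all $\alpha$ in a complex neighborhood of $\alpha_0$. The expression $l_\alpha$ is in the l.p.c. at zero for $\alpha>1$, and also for $\alpha=1$ if~$(\ref{V1})$ holds.
\end{lemma}
\begin{proof}
We may assume that $\beta>0$. With $z=0$ and $\kappa=\sqrt\alpha$, consider the equation
\[
y(t)=e^{-\kappa t}-\frac1{2\kappa}\int_{t_0}^\infty e^{-\kappa|t-\tau|}\omega(\tau)y(\tau)\,d\tau
\]
in the space of continuous functions on $[t_0,\infty)$ with the norm $\sup e^{\beta t}|y(t)|$. The norm of the integral operator does not exceed
\[
\frac1{2|\kappa|}\sup_t\int_{t_0}^\infty e^{-(\Re\kappa-\beta)|t-\tau|}|\omega(\tau)|\,d\tau.
\]
This is less than $1/2$ if $t_0$ is large and $\alpha$ is close to $\alpha_0$. The Neumann series therefore gives a nontrivial solution $f$ of $l_\alpha f=0$ that is holomorphic in $\alpha$, is real for real $\alpha$, and satisfies $N_r(f)\le Cr^\beta$. Writing its Cauchy data at $r=1$ in polar coordinates defines $\theta_F$ near $\alpha_0$. Any two solutions with $N_r\to0$ have zero Wronskian. The local definitions hence agree modulo $\pi$ and yield a function on $(0,\infty)$.

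If $\alpha>1$, then we can take $\beta=1$. The same is true for $\alpha=1$ if $\omega$ is integrable, by the same norm estimate. Let $N_r(f)\le Cr$, and suppose that a solution $g$ with $W(f,g)=1$ belongs to $L_2(0,1)$. We have $(fg)'=1+2f'g$, and $\int_0^r|f'g|=o(r)$ by the Cauchy--Schwarz inequality. Thus $fg=\mathrm{const}+r+o(r)$. It follows that $|g(r)|\ge cr^{-1/2}$ for small $r$ with $c>0$, a contradiction.
\end{proof}

\begin{remark}
Condition~(\ref{V}) alone does not imply the l.p.c. for $\alpha=1$. If $V(r)=2r^{-2}(1/\log r+1/\log^2r)$ near zero, then $l_1f=0$ has the square-integrable solution $r^{-1/2}/\log r$ there, in addition to the one in~(\ref{princ}).
\end{remark}

\section{Analytic families of eigenfunction expansions}\label{s_eig}

We consider the half-plane and the curve
\[
\Sigma_1=\{(\alpha,\theta)\in\R^2:\alpha<1\},\qquad \Sigma_2=\{(\alpha,\theta_F(\alpha)):\alpha>0\}.
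\]
In this section, we fix $j\in\{1,2\}$ and $p_0=(\alpha_0,\theta_0)\in\Sigma_j$. The point $p$ ranges over a small neighborhood of $p_0$ in the complexification of $\Sigma_j$. For $j=2$, the only free variable is thus $\alpha$.

If $j=1$, we choose $\gamma$ with $|\Re\sqrt{\alpha_0}|<\gamma<1$ and set $\beta=-\gamma$. If $j=2$, we set $\gamma=\sqrt{\alpha_0}+1/2$ and $\beta=\sqrt{\alpha_0}-1/2$. In both cases, (\ref{growth}) holds, and by Lemmas~\ref{l_growth} and~\ref{l_princ},
\begin{equation}\label{bg}
N_r(f_p)\le Cr^\beta\quad(r\le1),\qquad\beta>-1,\qquad\delta:=2+\beta-\gamma>0.
\end{equation}

\begin{lemma}\label{l_series}
Series~$(\ref{series})$ defines a solution of $l_\alpha f=zf$ that is holomorphic in $(p,z)$ together with its $r$-derivative and is admissible for real $p$. Uniformly in $p$ and locally uniformly in $z$,
\begin{equation}\label{uf}
N_r(u_p(z)-f_p)\le Cr^{\beta+2},\quad r\le1.
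\end{equation}
If $l_\alpha g=z'g$, then
\begin{equation}\label{Wg}
W_0(g,u_p(z))=W(g,u_p(z')),\quad z\in\C.
\end{equation}
\end{lemma}
\begin{proof}
By~(\ref{growth}), $N_r(k_\alpha(\cdot,\rho))\le C(r/\rho)^\gamma\rho^{1/2}$ for $\rho\le r\le1$. Induction then gives
\[
N_r(\mathcal K_\alpha^nf_p)\le\frac{C^{n+1}r^{\beta+2n}}{\delta(\delta+2)\cdots(\delta+2n-2)}.
\]
This proves convergence, holomorphy, and~(\ref{uf}). Since $l_\alpha\mathcal K_\alpha f=f$ and $u_p(z)=f_p+z\mathcal K_\alpha u_p(z)$, the sum solves the differential equation. By~(\ref{growth}) and~(\ref{uf}), $W_r(g,u_p(z)-u_p(z'))=O(r^\delta)$, which gives~(\ref{Wg}). Taking $z'=0$ and $g$ linearly independent of $f_p$ in~(\ref{Wg}), we see that $u_p(z)\ne0$. Finally, (\ref{bg}) and~(\ref{uf}) show that $u_p(z)\in L_2(0,1)$ and that $W_r(u_p(z),u_p(z'))=O(r^{2\beta+2})$ tends to zero.
\end{proof}

Power series in the spectral parameter are a classical tool; see~\cite{PS} for their use at singular endpoints. The notation $h_p$ and $\V_p$ now makes sense on $\Sigma_1\cup\Sigma_2$. We let $U_p$ denote the operator~(\ref{U}) for $u_p$ and set $R_p=(h_p-i)^{-1}$.

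The vector in the next lemma is, up to a factor, a derivative of the Weyl solution with respect to the spectral parameter. For a fixed coupling, such derivatives were used in~\cite{KT}.

\begin{lemma}\label{l_res}
The following statements hold on $\Sigma_j$ near $p_0$:
\begin{itemize}
\item[$1.$] The resolvent $R_p$ is real-analytic in the operator norm. If $V$ is bounded below on $(1,\infty)$, then $R_p$ is the sum of a fixed operator, independent of $p_0$ and $j$, and a function real-analytic in the Hilbert--Schmidt norm.
\item[$2.$] For all sufficiently large $n$, and for all $n\ge1$ if $j=1$, the function $(E-i)^{-n}$ belongs to $L_2(\R,\V_p)$ and the vector $\psi_{p,n}=U_p^{-1}(E-i)^{-n}$ is real-analytic in $p$.
\end{itemize}
\end{lemma}
\begin{proof}
1. Let $D_\alpha$ be the resolvent at the point $i$ of the Dirichlet realization of $l_\alpha$ in $L_2(1,\infty)$. Since $r^{-2}\le1$ there, $D_\alpha$ extends holomorphically to $|\alpha-\alpha_0|<1$ as an operator into the common domain of these realizations with its graph norm. For real $\alpha$, let $v_\alpha$ be the solution of $l_\alpha v=iv$ that is square-integrable at infinity and satisfies $v_\alpha(1)=1$. The formula
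\[
v_\alpha=v_{\alpha_0}-(\alpha-\alpha_0)D_\alpha r^{-2}v_{\alpha_0}\quad(r>1)
\]
continues $v_\alpha$ holomorphically as an element of $L_2(1,\infty)$, together with its Cauchy data at $r=1$. The Wronskian $W(v_\alpha,u_p(i))$ is nonzero at $p_0$ because $i$ is not an eigenvalue of $h_{p_0}$. We set $w_p=v_\alpha/W(v_\alpha,u_p(i))$. By~(\ref{growth}), $N_r(w_p)\le Cr^{-\gamma}$ for $r\le1$.

Let $r_<$ and $r_>$ be the smaller and the larger of $r$ and $\rho$. For real $p$, the kernel of $R_p$ is $u_p(i|r_<)w_p(r_>)$. The kernel of $D_\alpha$ is obtained from it by replacing $u_p(i)$ with $u_p(i)-u_p(i|1)v_\alpha$. Hence,
\begin{equation}\label{R}
R_p=(0\oplus D_\alpha)+S_p,\qquad
S_p(r,\rho)=\begin{cases}u_p(i|r_<)w_p(r_>),&r_<\le1,\\ u_p(i|1)v_\alpha(r_<)w_p(r_>),&r_<>1.\end{cases}
\end{equation}
We use this formula to define $R_p$ for complex $p$. The kernel $S_p(r,\rho)$ is holomorphic in $p$. Its $L_2$-norm is uniformly bounded because, by~(\ref{bg}),
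\[
\int_0^1r^{1-2\gamma}\int_0^r\rho^{1+2\beta}\,d\rho\,dr<\infty.
\]
Thus $S_p$ is holomorphic in the Hilbert--Schmidt norm, and $R_p$ is holomorphic. If $V$ is bounded below on $(1,\infty)$, then $D_0$ maps $L_2(1,\infty)$ boundedly into the Sobolev space $H^1$ and hence into $L_\infty$. As $r^{-2}\in L_2(1,\infty)$, the operator $r^{-2}D_0$ is Hilbert--Schmidt. It remains to use the identity $D_\alpha=D_0-\alpha D_\alpha r^{-2}D_0$.

2. Let $X_\mu$ be the Banach space of functions on $\R_+$ with the norm
\[
\|r^{-1/2-\mu}g\|_{L_\infty(0,1)}+\|g\|_{L_2(1,\infty)}.
\]
It is contained in $L_2(\R_+)$ for $\mu>-1$. If $\mu\ge-\gamma$ and $g$ has unit norm in $X_\mu$, then for $r\le1$,
\begin{equation}\label{S}
\int|S_p(r,\rho)g(\rho)|\,d\rho\le Cr^{1/2-\gamma}\int_0^r\rho^{1+\beta+\mu}d\rho+Cr^{1/2+\beta}\Bigl(1+\int_r^1\rho^{1-\gamma+\mu}d\rho\Bigr).
\end{equation}
For $r>1$, the left-hand side is at most $C|w_p(r)|$. Formula~(\ref{R}) therefore defines a uniformly bounded operator $X_\mu\to X_\nu$ for every $\nu<\min(\mu+\delta,\beta)$. This operator is holomorphic in $p$ because each value $(S_pg)(r)$ is. Similarly, $w_p$ is holomorphic in $X_{-\gamma}$. Since $\delta>0$ and $\beta>-1$, the function $R_p^{n-1}w_p$ is a holomorphic element of $L_2(\R_+)$ for all large $n$. For $j=1$, this is true for all $n\ge1$ because $\gamma<1$.

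It remains to show that $U_pR_p^{n-1}w_p=(E-i)^{-n}$ for real $p$. Let $f=U_p^{-1}\phi$, where $\phi\in L_2(\R,\V_p)$ has compact support. By Proposition~\ref{p_exp} and~(\ref{uf}),
\[
N_r\Bigl(f-f_p\int\phi\,d\V_p\Bigr)=O(r^{\beta+2}).
\]
Hence $f\in X_\beta$, and~(\ref{Wg}) gives $W_0(w_p,f)=\int\phi\,d\V_p$. The Wronskian of $w_p$ and $f$ vanishes at the limit point endpoint $\infty$, so Green's formula yields $\int w_p\,(l_\alpha-i)f\,dr=\int\phi\,d\V_p$. We apply this to $\phi/(E-i)^n$ in place of $\phi$ and obtain
\[
\int\frac{\phi(E)\,d\V_p(E)}{(E-i)^n}=\int w_p\,R_p^{n-1}f\,dr=\int(R_p^{n-1}w_p)f\,dr.
\]
The last equality follows from the symmetry of the kernel of $R_p$. For $j=1$, all functions in it lie in $L_2(\R_+)$. For $j=2$, Fubini's theorem applies to $S_p$ by~(\ref{S}), because all $R_p^kw_p$ lie in $X_{-\gamma}$, all $R_p^kf$ lie in $X_\beta$, and the product of elements of these two spaces is integrable. Since $U_p$ is unitary and commutes with complex conjugation, the last integral equals $\int(U_pR_p^{n-1}w_p)\phi\,d\V_p$. As $\phi$ is arbitrary, the proof is complete.
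\end{proof}

\section{Smoothness of spectral measures}\label{s_smooth}

By Lemma~\ref{l_res}, we have
\begin{equation}\label{matrix}
\int\varphi\,d\V_p=\langle\psi_{p,n},\varphi_n(h_p)\psi_{p,n}\rangle,\qquad\varphi_n(E)=(1+E^2)^n\varphi(E),
\end{equation}
whenever $\varphi_n$ is bounded. This reduces the regularity of the measures to the following general statement, which is proved in Appendix~\ref{a_op}.

\begin{lemma}\label{l_op}
Let $h_p$ be self-adjoint operators in a separable Hilbert space, indexed by the points of an open subset of $\R^d$, and let $R_p=(h_p-i)^{-1}$ be smooth in the operator norm. Then, in this norm,
\begin{itemize}
\item[$1.$] $\varphi(h_p)$ is smooth for every $\varphi\in\mathscr S$;
\item[$2.$] $\varphi(h_p)$ is of class $C^s$ for every compactly supported $\varphi\in C^s$ if $s\ge0$ is not a positive integer.
\end{itemize}
Statement~$2$ also holds for positive integers $s$ if every derivative of $R_p$ of positive order has a locally bounded Hilbert--Schmidt norm.
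\end{lemma}

\begin{proof}[Proof of Theorem~$\ref{t_half}$]
For $\alpha<1$, the expression $l_\alpha$ is in the l.c.c. at zero, and $h_p$ has the boundary condition $W_0(f_p,\cdot)=0$. This gives completeness and the criterion for $h_{\alpha,\theta}=h_{\alpha,\theta'}$. Statement~1 follows from Lemmas~\ref{l_series} and~\ref{l_res}. Statements~2 and~3 follow from~(\ref{matrix}) and Lemmas~\ref{l_res} and~\ref{l_op}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{t_main}$]
We set $\hat u_{\alpha,\vartheta}=u_{\mathbf p(\alpha,\vartheta)}$, where
\begin{equation}\label{glue}
\mathbf p(\alpha,\vartheta)=\begin{cases}(\alpha,\theta_*(\alpha)+\chi(\alpha)\vartheta),&\alpha<1,\\(\alpha,\theta_F(\alpha)),&\alpha\ge1,\end{cases}
\end{equation}
and $\theta_*$ and $\chi>0$ are real-analytic functions on $(-\infty,1)$ to be chosen. For any choice, the family is complete. Indeed, all values of $\theta$ occur for $\alpha<1$, and there is only one realization for each $\alpha\ge1$. Analyticity for $\alpha\ne1$ follows from Lemmas~\ref{l_series} and~\ref{l_res}.

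Fix $n$ such that $\psi_{p,n}$ is analytic on $\Sigma_2$ near $(1,\theta_F(1))$. Let $\Phi_1,\Phi_2,\ldots$ enumerate the following Banach-space-valued functions of $p$:
\begin{itemize}
\item the resolvent $R_p$ and the vector $\psi_{p,n}$;
\item for each positive integer $k$, the functions $z\mapsto u_p(z|1)$ and $z\mapsto\partial_ru_p(z|1)$, viewed as bounded holomorphic functions in the disk $|z|<k$;
\item if $V$ is bounded below on $(1,\infty)$, the Hilbert--Schmidt operator $R_p-(0\oplus D_0)$.
\end{itemize}
Each $\Phi_k$ is analytic on $\Sigma_1$, and is analytic on $\Sigma_2$ near $\alpha=1$. The functions
\[
\Psi_k(\alpha,\tau)=\Phi_k(\alpha,\theta_F(\alpha)+\tau)-\Phi_k(\alpha,\theta_F(\alpha))
\]
are smooth on $(0,1)\times\R$ and vanish for $\tau=0$.

For $m\ge2$, let $I_m=[1-1/m,1-1/(m+1)]$. If $a$ and $b$ are smooth real functions on $I_m$, then the derivatives of order at most $m$ of
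\begin{equation}\label{Psi}
(\alpha,\vartheta)\mapsto\Psi_k(\alpha,a(\alpha)+b(\alpha)\vartheta)
\end{equation}
depend continuously on $(a,b)\in C^m(I_m)^2$, uniformly on $I_m\times[-m,m]$. They vanish for $a=b=0$. Hence, there is an $\varepsilon_m>0$ such that, for all $k\le m$, these derivatives have norm less than $1/m$ on $I_m\times[-m,m]$ whenever
\begin{equation}\label{small}
\|a\|_{C^m(I_m)}<\varepsilon_m,\qquad\|b\|_{C^m(I_m)}<\varepsilon_m.
\end{equation}

We now use Whitney's approximation theorem~\cite{Whitney}: given a smooth real function $f$ and a continuous function $\varepsilon>0$ on an open interval, there is a real-analytic $g$ with $|g^{(k)}(x)-f^{(k)}(x)|<\varepsilon(x)$ for $0\le k\le1/\varepsilon(x)$. We obtain $\theta_*$ by approximating a smooth function on $(-\infty,1)$ that equals $\theta_F$ on $[1/2,1)$. To obtain $\chi$, we take a smooth $\chi_0>0$ on $(-\infty,1)$ with $\|\chi_0\|_{C^m(I_m)}<\varepsilon_m/2$ for all $m$, for example a locally finite sum of bump functions with small positive coefficients, and approximate it with $\varepsilon<\chi_0$. If the approximations are close enough, then $a=\theta_*-\theta_F$ and $b=\chi$ satisfy~(\ref{small}) for all $m$.

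With this choice, function~(\ref{Psi}) and all its derivatives tend to zero as $\alpha\uparrow1$, locally uniformly in $\vartheta$. Its extension by zero to $\alpha\ge1$ is therefore smooth. Near the line $\alpha=1$, the function $\Phi_k\circ\mathbf p$ is the sum of this extension and the analytic function $\Phi_k(\alpha,\theta_F(\alpha))$. Thus every $\Phi_k\circ\mathbf p$ is smooth there. This proves statement~1, because a solution at a given $r$ is an entire function of $\alpha$, $z$, and its Cauchy data at $r=1$. Statements~2 and~3 follow from~(\ref{matrix}) and Lemma~\ref{l_op} applied to $h_{\mathbf p(\alpha,\vartheta)}$.
\end{proof}

\section{Obstructions at the coupling $\alpha=1$}\label{s_nogo}

\begin{proof}[Proof of Theorem~$\ref{t_nogo}$]
1. Let $c(\alpha,\vartheta)\in\R^2\setminus\{0\}$ be the Cauchy data in question. For $\alpha>1$, Lemma~\ref{l_princ} shows that only multiples of $f_{\alpha,\theta_F(\alpha)}$ are square-integrable near zero. Hence,
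\begin{equation}\label{par}
c(\alpha,\vartheta)\text{ is parallel to }(\cos\theta_F(\alpha),\sin\theta_F(\alpha))
\end{equation}
for $\alpha>1$ and, by continuity, for $\alpha=1$. All operators $h[\hat u_{1,\vartheta}]$ therefore coincide, and completeness implies that $l_1$ is in the l.p.c. at zero.

For each $\alpha<1$, completeness means that the vectors $c(\alpha,\vartheta)$ meet every line through the origin. If the operators had a fixed period, then this would remain true with $\vartheta$ confined to a fixed compact interval. For $\alpha$ close to $1$, this is impossible by~(\ref{par}) at $\alpha=1$ and uniform continuity. Finally, analyticity on an open interval $I\ni1$ would imply~(\ref{par}) for all $\vartheta$ and all positive $\alpha\in I$, again contradicting completeness.

2. Let $v_\alpha$ be as in the proof of Lemma~\ref{l_res}, and choose a real $f\in C_0^\infty(\R_+)$ with $\int fv_1\,dr\ne0$. By Lemma~\ref{l_growth},
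\[
\|v_\alpha\|^2\le C+C\int_0^1r^{1-2\sqrt\alpha}\,dr\le\frac{C'}{1-\alpha},\quad1/2\le\alpha<1.
\]
By von Neumann's theory of extensions, the Cayley transforms $1+2i(h-i)^{-1}$ of the realizations $h$ of $l_\alpha$ coincide on the orthogonal complement of $\bar v_\alpha$. They send $\bar v_\alpha$ to $e^{i\tau}v_\alpha$, and every real $\tau$ occurs. Thus, for fixed $\alpha<1$, the values of $m(\alpha,\vartheta)=\langle f,(\hat h_{\alpha,\vartheta}-i)^{-1}f\rangle$ fill a circle of diameter $|\int fv_\alpha\,dr|^2/\|v_\alpha\|^2$. For $\alpha$ close to $1$, this is at least a positive constant times $1-\alpha$. On the other hand, $m(\alpha,\vartheta)-m(\alpha,0)$ vanishes for $\alpha\ge1$. If $m$ were of class $C^1$, then this difference would be $o(1-\alpha)$ uniformly for $0\le\vartheta\le\pi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{t_complex}$]
We use two facts from~\cite{BDG}: the resolvent $(H_\kappa+1)^{-1}$ is bounded and holomorphic for $\Re\kappa>-1$, and $L^{\min}_{\kappa^2}=H_\kappa=L^{\max}_{\kappa^2}$ for $\Re\kappa\ge1$. We shrink $O$ so that it lies in the right half-plane and Kato's definition~\cite[Chap.~VII, \S1.2]{Kato} applies in all of $O$. There are then a Banach space $Y$ and bounded holomorphic families $A(\kappa),B(\kappa)\colon Y\to L_2(\R_+)$ such that $A(\kappa)$ maps $Y$ bijectively onto the domain of $T(\kappa)$ and $B(\kappa)=(T(\kappa)+1)A(\kappa)$.

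For $f\in C_0^\infty(\R_+)$ and $y\in Y$, the identity
\[
\int(l_{\kappa^2}f+f)\,A(\kappa)y\,dr=\int f\,B(\kappa)y\,dr
\]
holds for $\Re\kappa<1$ and hence in $O$. Thus $T(\kappa)\subset L^{\max}_{\kappa^2}$ in $O$. For $\Re\kappa>1$, this means that $A(\kappa)=(H_\kappa+1)^{-1}B(\kappa)$. This identity in turn extends to $O$, and so $T(\kappa)\subset H_\kappa$ in $O$.\footnote{Injectivity of $A(\kappa)$, which the definition in~\cite{BDG} does not mention, has not been used so far. The inclusion $T(\kappa)\subset H_\kappa$ already excludes $T(\kappa)=H_{-\kappa}$.}

Since $T(\kappa_0)$ is a closed restriction of $H_{\kappa_0}$, the operator $B(\kappa_0)$ is injective and has closed range. Hence, $B(\kappa)$ is bounded below uniformly near $\kappa_0$. Let $f\in C_0^\infty(\R_+)$. For $\Re\kappa<1$, we have $l_{\kappa^2}f+f=B(\kappa)y_\kappa$, and $y_\kappa$ stays bounded as $\kappa\to\kappa_0$. Therefore, $B(\kappa_0)y_\kappa\to l_{\kappa_0^2}f+f$, and this limit belongs to the range of $B(\kappa_0)$. Such functions are dense because $C_0^\infty(\R_+)$ is a core for $H_{\kappa_0}$. It follows that $B(\kappa)$ is invertible at $\kappa_0$ and hence near $\kappa_0$. There, $T(\kappa)+1$ is a surjective restriction of the injective operator $H_\kappa+1$, so $T(\kappa)=H_\kappa$.
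\end{proof}

\section{Analyticity of spectral measures}\label{s_an}

In this section, $V=0$ and $\alpha=\kappa^2<1$, where $\kappa$ is nonnegative or purely imaginary. We first derive the explicit measures of~\cite{S1,S2} in a form adapted to the variable $x=\log(-z)$. Let $K_\kappa$ be the Macdonald function, and set
\[
Z_p(x)=W\bigl(r^{1/2}K_\kappa(re^{x/2}),u_p(-e^x)\bigr),\qquad\tilde Z_p=Z_{\alpha,\theta+\pi/2}.
\]
Because $K_\kappa(re^{x/2})$ is entire in $\kappa^2$ and $x$, these functions are holomorphic in $(p,x)$ for $p$ in a complex neighborhood of $\Sigma_1$. They are real for real arguments.

For $\kappa\ne0$, consider the entire solutions $u^{\pm\kappa}(z|r)=z^{\mp\kappa/2}r^{1/2}J_{\pm\kappa}(rz^{1/2})$. The coefficient $a_n$ of $z^n$ in $u^{\pm\kappa}(z)$ is a multiple of $r^{1/2\pm\kappa+2n}$. The function $a_{n+1}-\mathcal K_\alpha a_n$ solves $l_\alpha f=0$ and is $o(r^{3/2})$ at zero, so it vanishes. Consequently, if $f_p=Au^\kappa(0)+Bu^{-\kappa}(0)$, then
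\begin{equation}\label{AB}
u_p(z)=Au^\kappa(z)+Bu^{-\kappa}(z),\qquad Z_p(x)=Ae^{-\kappa x/2}+Be^{\kappa x/2}.
\end{equation}
The second formula follows from $u^{\pm\kappa}(-e^x|r)=e^{\mp\kappa x/2}r^{1/2}I_{\pm\kappa}(re^{x/2})$ and $W_r(K_\kappa,I_{\pm\kappa})=1/r$. Since $W(u^\kappa(0),u^{-\kappa}(0))=-2\pi^{-1}\sin\pi\kappa$ and $W(f_{\alpha,\theta},f_{\alpha,\theta+\pi/2})=1$, we obtain
\begin{equation}\label{Z}
Z_p''=\frac\alpha4Z_p,\qquad Z_p'\tilde Z_p-Z_p\tilde Z_p'=b_\alpha:=\frac{\pi\kappa}{2\sin\pi\kappa}>0.
\end{equation}
By continuity, these relations also hold for $\alpha=0$. They imply that
\begin{equation}\label{jump}
\tilde Z_p(x-i\pi)Z_p(x+i\pi)-\tilde Z_p(x+i\pi)Z_p(x-i\pi)=i\pi.
\end{equation}
For real $p$, the zeros of $Z_p$ in the strip $|\Im x|\le\pi$ are simple and real. Indeed, all zeros are real for $\alpha\le0$, and their imaginary parts are multiples of $\pi/\kappa$ for $\alpha>0$. At every complex zero $\xi$, the number $Z_p'(\xi)^2$ equals
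\[
d_p=Z_p'(0)^2-\alpha Z_p(0)^2/4,
\]
and $\tilde Z_p/Z_p$ has the residue $b_\alpha/d_p$.

By~(\ref{Wg}), we can take $\tilde u=u_{\alpha,\theta+\pi/2}$ in Proposition~\ref{p_exp}. Then $M(z)=(\tilde Z_p/Z_p)(\log(-z))$. A real zero $\xi$ of $Z_p$ gives an atom of mass $b_\alpha e^\xi/d_p$ at $-e^\xi$, and~(\ref{jump}) gives the density on $\R_+$. There is no atom at $0$ because $f_p\notin L_2(\R_+)$. For $\varphi$ as in Theorem~\ref{t_an}, we set
\[
g_\pm(x)=e^x\varphi(\pm e^x),\qquad\text{so that }|g_\pm(x)|\le Ce^{-|x|},
\]
and arrive at
\begin{equation}\label{F}
F_\varphi(p)=\sum_{\xi\in\R,\ Z_p(\xi)=0}\frac{b_\alpha}{d_p}\,g_-(\xi)+\frac12\int_\R\frac{g_+(x)\,dx}{Z_p(x+i\pi)Z_p(x-i\pi)}.
\end{equation}
If $\zeta$ is any complex zero of $Z_p$, then $Z_p(x)=2\kappa^{-1}Z_p'(\zeta)\sinh(\kappa(x-\zeta)/2)$, and~(\ref{F}) becomes
\begin{equation}\label{calF}
\mathcal F(p):=\frac{d_p}{b_\alpha}F_\varphi(p)=\sum_{\xi\in\R,\ Z_p(\xi)=0}g_-(\xi)+P_\kappa(\zeta),
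\end{equation}
where
\[
P_\kappa(\zeta)=\int_\R g_+(x)Q_\kappa(x-\zeta)\,dx,\qquad Q_\kappa(y)=\frac{\kappa\sin\pi\kappa}{2\pi(\cosh\kappa y-\cos\pi\kappa)}.
\]
For $\kappa=0$, these formulas are understood as limits, so that $Q_0(y)=(y^2+\pi^2)^{-1}$.

\begin{remark}\label{r_comp}
For $\kappa\ne0$, the eigenfunctions in~\cite{S1,S2} are combinations of $u^{\pm\kappa}(z)$ with coefficients independent of $z$. By~(\ref{AB}) and continuity at $\kappa=0$, they equal $\varrho\,u_{\alpha,\theta}(z)$, where $(\varrho,\theta)$ are the polar coordinates of their Cauchy data at $z=0$, $r=1$. Their spectral measures are $\varrho^{-2}\V_{\alpha,\theta}$, and $\varrho>0$ and $\theta$ are analytic in the original parameters. In~\cite{S2}, the eigenfunctions have the form $\mathcal A^\alpha\cos\vartheta+\mathcal B^\alpha\sin\vartheta$ with linearly independent $\mathcal A^\alpha$ and $\mathcal B^\alpha$. Hence, $(\alpha,\vartheta)\mapsto(\alpha,\theta)$ is an analytic diffeomorphism, and Theorem~\ref{t_an} applies unchanged in that parametrization.
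\end{remark}

\begin{remark}\label{r_sharp}
Since $\partial_\theta Z_p=\tilde Z_p$ does not vanish at a zero $\xi$ of $Z_p$, a real zero can replace $\theta$ as a local analytic coordinate. Let $\alpha=0$, and let $\varphi$ be supported in $(-\infty,0)$. Then~(\ref{calF}) reads $\mathcal F=g_-(\xi)$, and $\xi$ takes all real values. Thus $F_\varphi\in C^s$ only if $\varphi\in C^s$. By~(\ref{glue}), the same is true for the family in Theorem~\ref{t_main}.
\end{remark}

The next lemma, proved in Appendix~\ref{a_jump}, recovers $\varphi$ from an analytic continuation of the right-hand side of~(\ref{calF}).

\begin{lemma}\label{l_jump}
Let $0\le\kappa<1$ and $L,\varepsilon>0$. Suppose that a bounded holomorphic function $\Gamma$ in the half-strip $\Re\zeta<-L$, $|\Im\zeta|<\pi+\varepsilon$, equals $g_-+P_\kappa$ for real $\zeta$ and equals $P_\kappa$ for $|\Im\zeta|>\pi$. Then $\varphi$ is analytic at $0$. If the same holds with $\Re\zeta>L$ in place of $\Re\zeta<-L$, then $\varphi$ is analytic at $\infty$.
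\end{lemma}

\begin{proof}[Proof of Theorem~$\ref{t_an}$]
We begin with sufficiency. Take $L$ large, so that the real zero of $Z_{p_0}$, if there is one, lies in $(-L,L)$. We split the sum and the integral in~(\ref{F}) at $\pm L$. The middle part is analytic near $p_0$, because the zero depends analytically on $p$, the function $g_-$ is analytic at it, and the denominator does not vanish. We treat the part $F^-$ that comes from $(-\infty,-L)$. The remaining part is handled in the same way, with $\infty$ in place of $0$.

If $0\notin\Lambda_{p_0}$, then $\alpha_0>0$ and $A\ne0$ in~(\ref{AB}). For large $L$, we then have $|Z_p(x)|\ge1$ for $\Re x\le-L$, $|\Im x|\le\pi$, and all complex $p$ near $p_0$. So $F^-$ consists of the integral alone and is analytic.

If $0\in\Lambda_{p_0}$, then $\varphi$ is analytic at $0$. For large $L$, the function $g(x)=e^x\varphi(-e^x)$ is holomorphic for $\Re x\le-L$, is $O(e^{-|\Re x|})$ there, and satisfies $g(x\pm i\pi)=-g_+(x)$ for real $x$. For real $p$ near $p_0$, we integrate $g\tilde Z_p/Z_p$ around the rectangle $-L'\le\Re x\le-L$, $|\Im x|\le\pi$. On its left side, $\tilde Z_p/Z_p$ is $O(e^{\kappa L'})$ for $\alpha>0$ and is $O(L')$ for $\alpha=0$. For $\alpha<0$, it is bounded along a sequence $L'\to\infty$ by periodicity. The residue theorem and~(\ref{jump}) therefore give
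\[
F^-(p)=\frac1{2\pi i}\int_{-L-i\pi}^{-L+i\pi}g(x)\frac{\tilde Z_p(x)}{Z_p(x)}\,dx,
\]
which is analytic near $p_0$.

We now prove necessity. Let $F_\varphi$, and hence $\mathcal F$, be analytic near $p_0$. If $h_{p_0}$ has an eigenvalue $-e^{\xi_0}$, then $\xi$ is a local coordinate on the line $\alpha=\alpha_0$ by Remark~\ref{r_sharp}, and $\mathcal F=g_-(\xi)+P_\kappa(\xi)$ there. Since $P_\kappa$ is analytic on $\R$, the function $\varphi$ is analytic at $-e^{\xi_0}$. For the points $0$ and $\infty$, we distinguish three cases.

\par\medskip\noindent 1. The case $\alpha_0>0$: Let $p_0$ lie on the Krein curve. On the line $\alpha=\alpha_0$, the function $Z_p$ is proportional to $e^{\kappa x/2}-te^{-\kappa x/2}$, where $t$ is a local analytic coordinate vanishing at $p_0$. We continue $\mathcal F$ to small complex $t$ and let $\Gamma(\zeta)$ be its value at $t=e^{\kappa\zeta}$. Then $\Gamma$ is bounded and holomorphic in a left half-plane. By~(\ref{calF}), $\Gamma=g_-+P_\kappa$ on the real axis. On the lines $\Im\zeta=\pm\pi/\kappa$, we have $t<0$, so $Z_p$ has no real zeros and~(\ref{calF}) gives $\Gamma=P_\kappa$. This equality extends to $\pi<|\Im\zeta|<2\pi/\kappa-\pi$, where $P_\kappa$ is holomorphic. By Lemma~\ref{l_jump}, $\varphi$ is analytic at $0$. On the Friedrichs curve, we use $e^{-\kappa x/2}-te^{\kappa x/2}$ and $t=e^{-\kappa\zeta}$ and conclude that $\varphi$ is analytic at $\infty$.

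\par\medskip\noindent 2. The case where $\alpha_0=0$ and $Z_{p_0}$ is constant: Here $f_{p_0}$ is proportional to $r^{1/2}$, so every neighborhood of $p_0$ meets both curves. By case~1, $\varphi$ is analytic at $0$ and at $\infty$.

\par\medskip\noindent 3. The case where $\alpha_0=0$ and $Z_{p_0}$ has a zero $\xi_0$: We use $(\alpha,\xi)$ as coordinates near $p_0$ and write $\alpha=-4\pi^2/T^2$ with $|T|$ large. If $T$ is real, then the real zeros of $Z_p$ are $\xi+kT$, $k\in\Z$. If $T$ is imaginary, then $\xi$ is the only real zero. Define $G=g_-+P_0$ on the real axis and $G=P_0$ for $|\Im\zeta|>\pi$. Then $G(\zeta)=O(|\zeta|^{-2})$ along the real axis and along each vertical line. The partial fraction expansion of the cotangent gives $Q_\kappa(y)=\sum_{k\in\Z}Q_0(y+kT)$. For both real and imaginary $T$, formula~(\ref{calF}) therefore yields
\begin{equation}\label{H}
H(\xi,T):=\mathcal F(-4\pi^2/T^2,\xi)-\mathcal F(0,\xi)=\sum_{k=1}^\infty\bigl(G(\xi+kT)+G(\xi-kT)\bigr).
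\end{equation}
By assumption, $H$ is holomorphic and is $O(|T|^{-2})$ for complex $\xi$ near $\xi_0$ and complex $T$ with $|T|>L$, for some $L>2\pi$. The same is then true of $\tilde H(\xi,T)=\sum_{k\ge1}\mu(k)H(\xi,kT)$, where $\mu$ is the M\"obius function. All series converge absolutely, so M\"obius inversion of~(\ref{H}) gives
\[
G(\xi+T)+G(\xi-T)=\tilde H(\xi,T)
\]
for real $\xi$ near $\xi_0$ and $T\in\R\cup i\R$, $|T|>L$. It follows that
\begin{equation}\label{G'}
2G'(\xi_0+T)=(\partial_\xi+\partial_T)\tilde H(\xi_0,T).
\end{equation}
For imaginary $T$, this is immediate because $G$ is holomorphic there. For real $T$, it follows from the identity $G(\xi_0+T+2t)+G(\xi_0-T)=\tilde H(\xi_0+t,T+t)$ for small real $t$.

The right-hand side of~(\ref{G'}) is holomorphic for $|T|>L$ and is $O(|T|^{-2})$. It hence has a single-valued primitive $2\Gamma(\xi_0+T)$ vanishing at infinity. Since $G$ also vanishes at infinity, $\Gamma=G$ on the four rays on which~(\ref{G'}) holds. By the uniqueness theorem, $\Gamma=P_0$ wherever $|\zeta-\xi_0|>L$ and $|\Im\zeta|>\pi$. Lemma~\ref{l_jump} now shows that $\varphi$ is analytic both at $0$ and at $\infty$.
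\end{proof}

\begin{remark}
Theorem~\ref{t_an} covers the whole range of~\cite{S1} and all phase boundaries in~\cite{S2}. We give no criterion for $\alpha_0<0$, where analyticity of $\varphi$ at $0$ is no longer necessary. For instance, if $\varphi$ equals $|E|^{1/2}$ for small negative $E$ and vanishes on $\R_+$, then the small eigenvalues contribute a geometric series to~(\ref{F}), and its sum is analytic for $\alpha<0$.
\end{remark}

\appendix
\section{Proof of Lemma~\ref{l_op}}\label{a_op}

For linear families $A+tK$, the H\"older statement is due to Aleksandrov and Peller~\cite{AP}, and the Hilbert--Schmidt statement to Coine, Le Merdy, Skripka, and Sukochev~\cite{CLSS}. We adapt their ideas to our setting. All estimates below are locally uniform in $p$, and $\partial^k$ denotes any derivative of order $k$.

The Cayley transform $C_p=1+2iR_p$ is unitary and smooth, so $\|\partial^kC_p^m\|\le c_k(1+|m|)^k$ for $m\in\Z$. If $\varphi\in\mathscr S$, then $\varphi(E)$ is a smooth function of $(E+i)/(E-i)$ on the unit circle. Hence $\varphi(h_p)=\sum_ma_mC_p^m$ with rapidly decreasing $a_m$, and statement~1 follows. Under the additional assumption of the lemma, the same bound holds in the Hilbert--Schmidt norm $\|\cdot\|_2$ for $k\ge1$, so $\|\partial^k\varphi(h_p)\|_2$ is locally bounded.

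Now let $\varphi\in C^s$ have compact support. Choose real $\eta,\lambda\in C_0^\infty(\R)$ such that $\lambda=1$ on the support of $\varphi$ and $\eta(E)=E$ on the support of $\lambda$. Then $\varphi(h_p)=\lambda(h_p)\varphi(A_p)$, where $A_p=\eta(h_p)$ is a smooth family of self-adjoint operators with spectra in a fixed compact interval $J$. It suffices to consider $\varphi(A_p)$.

Let $s$ be an integer. For a polynomial $P$ and a self-adjoint $A$ with spectrum in $J$, the differentials of the map $A\mapsto P(A)$ satisfy
\begin{equation}\label{HS}
\|d^kP(A)[X_1,\ldots,X_k]\|\le\max_J|P^{(k)}|\,\|X_1\|_2\cdots\|X_k\|_2.
\end{equation}
By norm continuity, it is enough to check this when $A$ has an orthonormal eigenbasis, with eigenvalues $E_m$. For $k\ge1$, the differential is then the sum, over the $k!$ orderings of the $X_i$, of matrices with entries
\[
\sum_{m_1,\ldots,m_{k-1}}P[E_{m_0},\ldots,E_{m_k}]\,(X_1)_{m_0m_1}\cdots(X_k)_{m_{k-1}m_k}.
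\]
The divided difference here is at most $\max_J|P^{(k)}|/k!$ in absolute value. Replacing the entries of $X_i$ by their absolute values preserves $\|X_i\|_2$, and~(\ref{HS}) follows. Let polynomials $P_m$ converge to $\varphi$ in $C^s(J)$. By~(\ref{HS}) and the chain rule, $P_m(A_p)$ converges locally uniformly together with its derivatives of order at most $s$. Thus $\varphi(A_p)\in C^s$. For $s=0$, no Hilbert--Schmidt assumption is used.

Let $s$ be noninteger. The Littlewood--Paley decomposition gives $\varphi=\sum_{m\ge0}\phi_m$ with entire functions satisfying $|\phi_m(z)|\le C2^{-ms}\exp(2^m|\Im z|)$. Fix $k$ and $p_0$, and let $\hat A_p$ be the Taylor polynomial of $A_p$ of order $k$ at $p_0$. For complex $p$ with $|p-p_0|\le2^{-m}$, we have $\|\hat A_p-A_{p_0}\|<c2^{-m}$. The closed numerical range of $\hat A_p$ thus lies in the strip $|\Im z|<c2^{-m}$. Von Neumann's inequality~\cite{vN} states that $\|f(A)\|\le\sup|f|$ if $f$ is holomorphic in an open half-plane containing the closed numerical range of a bounded operator $A$. Applying it to $e^{i2^mz}\phi_m(z)$ for $\Im z>-c2^{-m}$ and to $e^{-i2^mz}$ for $\Im z<c2^{-m}$, we get $\|\phi_m(\hat A_p)\|\le Ce^{3c}2^{-ms}$. The $k$th derivatives of $\phi_m(A_p)$ and $\phi_m(\hat A_p)$ agree at $p_0$, so Cauchy's inequalities give
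\[
\|\partial^k\phi_m(A_p)\|\le C_k2^{m(k-s)}.
\]
The series $\sum\phi_m(A_p)$ can therefore be differentiated $k=\lfloor s\rfloor$ times. The increment of a $k$th derivative of its sum between $p$ and $p'$ is at most
\[
C\sum_m2^{m(k-s)}\min(1,2^m|p-p'|)\le C'|p-p'|^{s-k}.
\]
This completes the proof.

\section{Proof of Lemma~\ref{l_jump}}\label{a_jump}

The functions $Q_\kappa$ and $Q_0$ have simple poles with the same residues at $\pm i\pi$. After decreasing $\varepsilon$, their difference is bounded and holomorphic for $|\Im y|<\pi+\varepsilon$, and so $P_\kappa-P_0$ extends to a bounded holomorphic function in this strip. Subtracting it from $\Gamma$, we may assume that $\kappa=0$. We have
\[
P_0(\zeta)=\mathcal C(\zeta+i\pi)-\mathcal C(\zeta-i\pi),\qquad\mathcal C(\zeta)=\frac1{2\pi i}\int_\R\frac{g_+(x)\,dx}{x-\zeta}.
\]
The function $g=\Gamma-P_0$ is holomorphic for $\Re\zeta<-L$, $|\Im\zeta|<\pi$, and equals $g_-$ on the real axis. The function $\Gamma_1(\zeta)=\Gamma(\zeta)-\mathcal C(\zeta+i\pi)$ is bounded and holomorphic in the upper half of the given half-strip, and it equals $-\mathcal C(\zeta-i\pi)$ for $\Im\zeta>\pi$. For $x<-L$ and small $\eta>0$, we therefore have
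\[
g(x+i\pi-i\eta)=\Gamma_1(x+i\pi-i\eta)-\Gamma_1(x+i\pi+i\eta)-\bigl(\mathcal C(x+i\eta)-\mathcal C(x-i\eta)\bigr).
\]
The last bracket is the Poisson integral of the bounded uniformly continuous function $g_+$. Hence, $g$ is bounded near the upper edge and extends continuously to it with the values $-g_+(x)$. The same argument gives the same values on the lower edge, and $g$ is clearly bounded away from the edges.

By Morera's theorem, $g(\log(-z))$ thus extends to a bounded holomorphic function in the punctured disk $0<|z|<e^{-L}$. It equals $-E\varphi(E)$ for real $E$ of either sign. The singularity at $0$ is removable and the value there is $0$, so $\varphi$ is analytic at $0$. For the right half-strip, the same reasoning shows that $-E\varphi(E)$ extends to a bounded holomorphic function for $|z|>e^L$, and $\varphi$ is analytic at $\infty$.

\end{document}
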